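\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title[When are finite dimensional realizations affine?]{When are finite dimensional realizations for HJM term structure models affine?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
HJM models with a finite dimensional realization for all initial curves are widely held to be affine. We determine when this is true for volatilities depending on finitely many linear functionals of the forward curve, with no nondegeneracy condition. The largest possible number of nonlinear factors equals an explicit rank defect of the functionals, and it is already positive for the short rate, one forward rate and one yield. Moreover, every smooth factor model occurs, locally and up to an arbitrarily small independent Vasicek factor, inside such a realization. For globally defined analytic volatilities, the critical growth rate for these phenomena is the square root.
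\end{abstract}

\maketitle

\section{Introduction}

Let $P(t,T)$ be the price at time $t$ of one unit of cash delivered at time $T \geq t$. In the parametrization of Musiela \cite{Musiela}, these prices are encoded in the forward curve $r_t$ through
\[
P(t,T) = \exp\bigg( -\int_0^{T-t} r_t(x)\,dx \bigg).
\]
Heath, Jarrow and Morton (HJM) \cite{HJM} showed that the risk neutral dynamics of this curve are determined by its volatility. If the volatility is a function of the current curve, one obtains the HJMM equation
\begin{equation}\label{HJMM}
dr_t = (A r_t + \alpha(r_t))\,dt + \sum_{j=1}^m \sigma_j(r_t)\,dW_t^j, \qquad r_0 = h_0,
\end{equation}
where $W^1,\ldots,W^m$ are independent Wiener processes, $A = \frac{d}{dx}$ and
\[
\alpha(h) = \sum_{j=1}^m \sigma_j(h) \int_0^{\bullet} \sigma_j(h)(x)\,dx.
\]

For pricing and simulation one would like $r_t$ to be a function of time and of a finite dimensional diffusion. As the initial curve is supplied by the market, such a finite dimensional realization should be \emph{generic}, that is, available for an open set of initial curves. Which term structures can arise in this way?

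After work on special volatilities, such as \cite{Jeffrey,RS}, Bj\"ork and Svensson \cite{BS} characterized the existence of generic realizations by a Lie algebra condition, and Bj\"ork and Land\'en \cite{BL} showed how to construct them. Filipovi\'c and Teichmann \cite{FT0,FT1,FT2,FT3} carried the theory over to realistic spaces of curves and found that generic realizations are affine:
\[
r_t = \psi(t) + \sum_{i=1}^N Y_t^i \lambda_i .
\]
This has become the accepted answer. It is the reason why Tappe \cite{Tappe} considers only affine realizations. It is also the point of comparison for Celary and Kr\"uhner \cite{CK}, who study the different problem of a single manifold that is consistent with all tangential volatilities.

The theorem of Filipovi\'c and Teichmann concerns volatilities $\sigma_j = \phi_j \circ \ell$, where $\ell = (\ell_1,\ldots,\ell_p)$ consists of linear functionals, such as yields or forward rates. We call these functionals \emph{benchmarks}. In the formulation of \cite[Sec.~4]{FT1}, the theorem assumes that
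\begin{equation}\label{A3}
(\ell, \ell \circ A, \ldots, \ell \circ A^q) \text{ is onto } \R^{p(q+1)} \text{ for every } q \geq 0.
\end{equation}
This fails for natural choices. The example
\begin{equation}\label{excluded}
\ell(h) = \bigg( h(0),\, h(1),\, \int_0^1 h(x)\,dx \bigg)
\end{equation}
is set aside as degenerate in \cite{FT1}. We show that the answer changes completely when no such condition is imposed, and we determine what replaces it.

\begin{itemize}
\item \emph{The exact number of nonlinear factors.} Let $k = 2p - \operatorname{rank}(\ell,\ell \circ A)$. Near an open dense set of initial curves, every generic realization has the form
\[
r_t = G(t,Z_t) + \sum_{i=1}^N Y_t^i \lambda_i(Z_t),
\]
where $Z$ consists of $k$ explicit linear combinations of the benchmarks (Theorem \ref{thm-upper}). For every $\ell$ there is a model which needs $k$ nonlinear factors (Theorem \ref{thm-lower}). Thus generic realizations are necessarily affine if and only if $k=0$. For (\ref{excluded}) we find a nonaffine one factor model in closed form.

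\item \emph{Every factor model occurs.} Given a smooth arbitrage free factor model $G(Z_t)$, we construct an HJM model with a generic realization whose nonlinear part is $G(Z_t)$. On the original initial curves it differs from the given model by an arbitrarily small independent Vasicek model (Theorem \ref{thm-universal}). The construction always works locally. Under Lipschitz conditions it works for all initial curves and all times.

\item \emph{The critical growth rate.} If the $\phi_j$ are analytic on $\R^p$ and grow more slowly than the square root, then a generic realization implies an affine realization in the sense of \cite{Tappe}, whatever $\ell$ is (Theorem \ref{thm-growth}). With square root growth this is false (Proposition \ref{prop-critical}).
\end{itemize}

Any factor model can be fitted to any initial curve by the deterministic shift of Brigo and Mercurio \cite{BM}. This does not produce an equation of type (\ref{HJMM}), because the factors, and with them the volatility, can no longer be recovered from the current curve. Our constructions overcome this by using the HJM drift as a feedback control. It holds certain functionals of the shift constant, so that the factors can always be read off.

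The paper is organized as follows. Section \ref{sec-space} fixes the setting, and Section \ref{sec-fdr} provides the geometric tools. Sections \ref{sec-upper} and \ref{sec-lower} determine the number of nonlinear factors. Prescribed factor models are treated in Section \ref{sec-universal} and analytic volatilities in Section \ref{sec-growth}. Section \ref{sec-conclusion} summarizes the results and their scope.

\section{The space of forward curves}\label{sec-space}

Fix $\beta > 0$. Let $H$ be the Hilbert space of absolutely continuous $h : \R_+ \to \R$ with $h(\infty) = 0$ and
\[
\|h\|^2 := \int_0^\infty |h'(x)|^2 e^{\beta x}\,dx < \infty.
\]
Up to an equivalent norm, this is the space $H_\beta^0$ of \cite[Sec.~5]{Fil} and \cite{Tappe}. On the larger space $H_\beta$ used there, the long rate $r_t(\infty)$ is constant in time, and we have subtracted it.

The shifts $S_t h = h(t+\cdot)$ form a $C_0$-semigroup on $H$ with generator $A$. The inequalities of Cauchy--Schwarz and Young give
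\[
|h(x)| \leq \beta^{-1/2} e^{-\beta x/2}\|h\|, \qquad \int_0^\infty |h(x)|^2 e^{\beta x}\,dx \leq 4\beta^{-2}\|h\|^2 .
\]
Hence the Fr\'echet space $E := \bigcap_n \operatorname{dom}(A^n)$ consists of the smooth functions which lie in $L^2(e^{\beta x}dx)$ together with all their derivatives. Cutting off shows that the functions with bounded support are dense in $E$. A map into $E$ is called smooth if it is smooth into each Hilbert space $\operatorname{dom}(A^n)$. We write
\[
\I h := \int_0^\bullet h(x)\,dx, \qquad Q(h) := h\,\I h = \frac12 \frac{d}{dx} (\I h)^2 .
\]
By the above estimates, the bilinear map $(g,h) \mapsto g\,\I h$ is continuous on $H$ and on each $\operatorname{dom}(A^n)$.

\begin{assumption}\label{ass}
We have $\sigma_j = \phi_j \circ \ell$, where $\ell : H \to \R^p$ is continuous, linear and onto, $O \subset \R^p$ is open and nonempty, and $\phi_1,\ldots,\phi_m : O \to E$ are smooth.
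\end{assumption}

This assumption is in force throughout. We put $U := E \cap \ell^{-1}(O)$. The coefficients of (\ref{HJMM}) are locally Lipschitz, so there is a unique local mild solution, see \cite{DZ}. For $h_0 \in U$, the variation of constants formula shows that it is a strong solution with values in $E$. Likewise, if $a : O \to E$ is smooth, the equation
\begin{equation}\label{det}
\psi' = A\psi + a(\ell\psi), \qquad \psi(0) \in U,
\end{equation}
has a unique local solution, and differentiating the equation shows that it is smooth into $E$.

Let $L$ be the span of $\ell_1,\ldots,\ell_p$. Regarding its elements as functionals on $E$, we set
\[
L_1 := \{ \omega \in L : \omega \circ A \in L \}.
\]

\begin{definition}
The \emph{defect} of $\ell$ is $k := \dim L_1$.
\end{definition}

The linear relations between the components of $\ell$ and $\ell \circ A$ correspond to the elements of $L_1$, so $k = 2p - \operatorname{rank}(\ell,\ell \circ A)$. After a linear change of coordinates, $\xi := (\ell_1,\ldots,\ell_k)$ is a basis of $L_1$. A functional vanishes on $E \cap \ker \ell$ exactly when it belongs to $L$. Comparing annihilators, we therefore get
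\begin{equation}\label{free}
\{ \ell(Ag) : g \in E,\ \ell g = 0 \} = \{0\} \times \R^{p-k}.
\end{equation}

\begin{remark}\label{rem-defect}
Let $\ell$ consist of finitely many forward rates $h(x)$ and yields $\frac1x \I h(x)$, and let $n$ be the number of maturities $x>0$ for which both occur. Since $\I(Ah)(x) = h(x) - h(0)$, the defect is $n$ if the short rate $h(0)$ is a benchmark, and $\max(n-1,0)$ otherwise.
\end{remark}

\section{Finite dimensional realizations for the HJMM equation}\label{sec-fdr}

This section contains the Lie algebra method of \cite{BS,FT2} in the form that we need. We include proofs, since under Assumption \ref{ass} they use only finite dimensional calculus.

\begin{definition}
Equation (\ref{HJMM}) has an \emph{$n$-dimensional realization} at $h_0 \in U$ if $r_t = F(t,X_t)$ up to a positive stopping time. Here $B \subset \R^n$ is open, $F : [0,T) \times B \to E$ is smooth, $X_0 \in B$ is deterministic, and
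\begin{equation}\label{state}
dX_t = b(t,X_t)\,dt + \sum_{j=1}^m s_j(t,X_t) \circ dW_t^j
\end{equation}
with smooth coefficients. It has a \emph{generic realization} on a nonempty open set $U_0 \subset U$ if it has a finite dimensional realization at every $h_0 \in U_0$.
\end{definition}

Time is not counted in the dimension. We require neither a uniform bound on $n$ nor any regular dependence on $h_0$.

A function or vector field on an open subset of $E$ is called \emph{cylindrical} if it is a smooth function of $\pi h$ for some continuous linear surjection $\pi : E \to \R^K$. The Stratonovich drift is
\[
\mu(h) := Ah + \alpha(h) - \frac12 \sum_{j=1}^m D\sigma_j(h)\sigma_j(h) = Ah + a(\ell h),
\]
with $a : O \to E$ smooth. We use the bracket $[\nu_1,\nu_2] = D\nu_2\,\nu_1 - D\nu_1\,\nu_2$. Let $\cL$ be the smallest vector space of vector fields on $U$ which contains the $\sigma_j$ and is stable under $[\mu,\cdot]$ and all $[\sigma_j,\cdot]$. By the Jacobi identity, $\cL$ is a Lie algebra. Its elements are cylindrical, because $A$ is continuous on $E$. We put
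\[
\cD(h) := \{ \nu(h) : \nu \in \cL \},
\]
and we call $h \in U$ \emph{regular} if $\dim \cD$ is finite and constant near $h$.

\begin{lemma}\label{lem-regular}
If (\ref{HJMM}) has a generic realization on $U_0$, then the regular points form an open dense subset of $U_0$.
\end{lemma}

\begin{proof}
Consider an $n$-dimensional realization at $h_0$, valid for $t<\tau$. After shrinking its domain, $F$ takes values in $U$. Put $v_0 = \partial_t + b \cdot \nabla$ and $v_j = s_j \cdot \nabla$. For smooth $f,g : [0,T) \times B \to E$, write $f \equiv g$ if almost surely $f(t,X_t) = g(t,X_t)$ for $t < \tau$.

By It\^o's formula and the uniqueness of the semimartingale decomposition, $f \equiv 0$ implies $v_j f \equiv 0$ for $j \geq 1$ and $v_0 f + \frac12 \sum_{j \geq 1} v_j^2 f \equiv 0$. Applying the first conclusion twice, we also get $v_0 f \equiv 0$. In the same way, comparing $F(t,X_t)$ with (\ref{HJMM}) gives $\sigma_j \circ F \equiv v_j F$, then $(D\sigma_j\,\sigma_j) \circ F \equiv v_j^2 F$, and finally $\mu \circ F \equiv v_0 F$.

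If $\nu_1 \circ F \equiv vF$ and $\nu_2 \circ F \equiv wF$, where $v$ and $w$ preserve the relation $\equiv$, then $(D\nu_2\,\nu_1) \circ F \equiv v(\nu_2 \circ F) \equiv vwF$. Hence $[\nu_1,\nu_2] \circ F \equiv [v,w]F$. So every $\nu \in \cL$ satisfies $\nu \circ F \equiv vF$ for a vector field $v$ without $\partial_t$-component. Evaluating at $t=0$ gives $\dim \cD(h_0) \leq n$.

Thus the relatively closed sets $\{\dim \cD \leq n\}$, $n \in \mathbb{N}$, cover $U_0$. By Baire's theorem, each nonempty open subset of $U_0$ contains a nonempty open set on which $\dim \cD$ is bounded. The points of this set where $\dim \cD$ is maximal are regular.
\end{proof}

Let $h_*$ be regular and $n = \dim \cD(h_*)$. Let $\eta : E \to \R^n$ be any continuous linear map which is bijective on $\cD(h_*)$. On a convex open neighbourhood $U_1$ of $h_*$ there is a unique basis $\chi_1(h),\ldots,\chi_n(h)$ of $\cD(h)$ with $\eta_i(\chi_j) = \delta_{ij}$. We call it the \emph{frame} associated with $\eta$. The $\chi_i$ are linear combinations of elements of $\cL$ with cylindrical coefficients. We set
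\[
\Pi(h)g := g - \sum_{i=1}^n \eta_i(g)\chi_i(h), \qquad \bar\mu(h) := \Pi(h)\mu(h).
\]
The brackets $[\chi_i,\chi_j]$ and $[\chi_i,\bar\mu]$ take values in $\cD$. They are annihilated by $\eta$, since $\eta(\chi_i)$ and $\eta(\bar\mu)$ are constant. Hence
\begin{equation}\label{commute}
[\chi_i,\chi_j] = 0, \qquad [\chi_i,\bar\mu] = 0 .
\end{equation}

\begin{proposition}\label{prop-frob}
At every $h_0 \in U_1$ there is an $n$-dimensional realization $r_t = F(t,X_t)$ such that $B$ is a cube centred at $X_0 = 0$ and $\partial_{u_i} F(t,u) = \chi_i(F(t,u))$ for $i = 1,\ldots,n$.
\end{proposition}

\begin{proof}
Write $\chi_i = \tilde\chi_i \circ \pi$. By (\ref{commute}), the finite dimensional vector fields $\pi\tilde\chi_i$ commute. Let $\Psi_u(y)$ be their joint local flow. Again by (\ref{commute}), the $E$-valued form $\sum_i \tilde\chi_i(\Psi_u(y))\,du_i$ is closed. Its primitive $\Gamma(u,y)$ with $\Gamma(0,y)=0$ satisfies $y + \pi\Gamma(u,y) = \Psi_u(y)$. Let $\psi' = \mu(\psi)$ with $\psi(0) = h_0$, and put
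\[
F(t,u) := \psi(t) + \Gamma(u,\pi\psi(t))
\]
for small $t$ and $u$. Then $\partial_{u_i}F = \chi_i(F)$. Each term of
\[
w := \partial_t F - \bar\mu(F) - \sum_{j=1}^n \eta_j(\psi'(t))\chi_j(F)
\]
solves the linear system $\partial_{u_i} w = D\tilde\chi_i(\pi F)\,\pi w$, and $w(t,0) = 0$. Along rays in $u$, the function $\pi w$ solves a linear equation in $\R^K$, so it vanishes. Hence $w = 0$.

It follows that $\mu(F) - \partial_t F$ and $\sigma_j(F)$ lie in $\cD(F)$. Let $X$ solve (\ref{state}) with $X_0=0$, $b = \eta(\mu(F) - \partial_t F)$ and $s_j = \eta(\sigma_j(F))$. By It\^o's formula, $F(t,X_t)$ solves (\ref{HJMM}).
\end{proof}

\section{Realizations for the HJMM equation with general benchmarks}\label{sec-upper}

In this section, we show that the defect bounds the nonlinearity of every generic realization.

\begin{definition}\label{def-factors}
Let $d \in \mathbb{N}_0$. A solution $r$ of (\ref{HJMM}) \emph{can be represented with $d$ nonlinear factors} if, up to a positive stopping time,
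\begin{equation}\label{rep}
r_t = G(t,Z_t) + \sum_{i=1}^N Y_t^i \lambda_i(t,Z_t).
\end{equation}
Here $N$ is finite, $Y$ and $Z$ are continuous semimartingales with values in $\R^N$ and in an open set $B \subset \R^d$, and $G,\lambda_i : [0,T) \times B \to H$ are smooth. If this is possible with $d=0$, then $r$ is called \emph{affine}.
\end{definition}

We write the points of $O$ as $(z,y) \in \R^k \times \R^{p-k}$. By (\ref{free}), the drift of the $y$-coordinates can be changed at will without changing any benchmark. The next lemma exploits this.

\begin{lemma}\label{lem-wronski}
Suppose that $\dim \cD \leq n$ on an open set $U_1 \subset U$. Then, for all $i$ and $j$, the curves $\phi_j, \partial_{y_i}\phi_j, \ldots, \partial_{y_i}^n \phi_j$ are linearly dependent at each point of $\ell(U_1)$.
\end{lemma}

\begin{proof}
By (\ref{free}) there is $g \in E$ such that $\ell g = 0$ and $\ell(Ag)$ is the unit vector in direction $y_i$. For $h \in U$ and $R \in \R$ we have $h + Rg \in U$ and
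\[
\mu(h+Rg) = \mu(h) + RAg, \qquad D\mu(h+Rg) = D\mu(h).
\]
Put $\nu_0 = \sigma_j$ and $\nu_{q+1} = [\mu,\nu_q]$. We claim that
\[
\nu_q(h+Rg) = \sum_{l=0}^q R^l \nu_{q,l}(h), \qquad \nu_{q,q}(h) = \partial_{y_i}^q \phi_j(\ell h),
\]
with cylindrical $\nu_{q,l}$. This is clear for $q=0$. If it holds for $q$, then
\[
\nu_{q+1}(h+Rg) = \sum_{l=0}^q R^l \Big( D\nu_{q,l}(h)\big(\mu(h) + RAg\big) - D\mu(h)\nu_{q,l}(h) \Big).
\]
The coefficient of $R^{q+1}$ is $D\nu_{q,q}(h)Ag = \partial_{y_i}^{q+1}\phi_j(\ell h)$, which proves the claim.

For $h \in U_1$, the Gram determinant in $H$ of $\nu_0,\ldots,\nu_n$ at $h+Rg$ is a polynomial in $R$ which vanishes for small $R$. Its coefficient of $R^{n(n+1)}$ is the Gram determinant of the curves in the statement.
\end{proof}

\begin{lemma}\label{lem-holonomic}
Let $f(z,y)$ be a smooth $E$-valued map on a nonempty open set. Suppose that $f,\partial_{y_i}f,\ldots,\partial_{y_i}^n f$ are everywhere linearly dependent, for each $i$. Then, on some open box, $f$ is a finite sum of terms $c(z,y)\lambda(z)$ with smooth real-valued $c$ and smooth $E$-valued $\lambda$.
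\end{lemma}

\begin{proof}
We may assume that $f$ vanishes nowhere. For each $i$ in turn, let $n_i$ be maximal such that $f,\ldots,\partial_{y_i}^{n_i-1}f$ are linearly independent somewhere, and restrict to the open set where they are. By Cramer's rule, on some box we have
\[
\partial_{y_i}^{n_i} f = \sum_{q<n_i} c_{iq}\,\partial_{y_i}^q f \qquad \text{for all } i,
\]
with smooth real-valued $c_{iq}$. Let $\mathbf f$ be the vector of all derivatives $\partial_y^\gamma f$ with $\gamma_i < n_i$ for every $i$. Differentiating the $i$-th equation with respect to the other $y$-variables gives $\partial_{y_i}\mathbf f = C_i \mathbf f$ with smooth real matrices $C_i$. Fix $y^0$ and solve this linear system along the segment from $(z,y^0)$ to $(z,y)$. We obtain $\mathbf f(z,y) = C(z,y)\mathbf f(z,y^0)$ with a smooth real matrix $C$.
\end{proof}

\begin{theorem}\label{thm-upper}
Let $k$ be the defect of $\ell$, and suppose that (\ref{HJMM}) has a generic realization on $U_0$. Then, for all $h_0$ in an open dense subset of $U_0$, the solution can be represented with $k$ nonlinear factors. More precisely,
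\[
r_t = G(t,Z_t) + \sum_{i=1}^N Y_t^i \lambda_i(Z_t), \qquad Z_t = \xi(r_t),
\]
up to a positive stopping time. The maps $\lambda_i$ can be chosen locally independent of $h_0$.
\end{theorem}

\begin{proof}
It suffices to find a nonempty open set of such initial curves inside any given nonempty open subset of $U_0$. The restriction of $\ell$ to $E$ is onto, and hence open. By Lemmas \ref{lem-regular}, \ref{lem-wronski} and \ref{lem-holonomic}, we can therefore pass to an open set of regular points on which each $\sigma_j$ is a finite sum of terms
\begin{equation}\label{fibred}
h \mapsto c(h)\lambda(\xi h),
\end{equation}
with $c$ cylindrical and real-valued, and $\lambda$ smooth and $E$-valued.

The class of such sums is stable under $A$ and under $(\nu_1,\nu_2) \mapsto \nu_1\,\I\nu_2$. If $\nu$ is cylindrical or $\nu = \mu$, then the derivative of (\ref{fibred}) in direction $\nu$ is
\[
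(Dc\,\nu)\,\lambda(\xi h) + \sum_{i=1}^k c\,\xi_i(\nu)\,\partial_i\lambda(\xi h),
\]
which again belongs to the class. So the class contains $a \circ \ell$, and by induction it contains $\cL$.

Shrinking once more, we may assume that $q := \dim \xi(\cD(h))$ is constant. Fix $h_*$ in this set, and renumber so that $\bar\xi := (\xi_1,\ldots,\xi_q)$ has rank $q$ on $\cD(h_*)$. Complete $\bar\xi$ to a map $\eta$ as in Section \ref{sec-fdr}, and let $\chi_1,\ldots,\chi_n$ be the associated frame. For $j>q$ we have $\bar\xi(\chi_j) = 0$. Since $\xi$ and $\bar\xi$ have the same rank on $\cD(h)$, this implies $\xi(\chi_j) = 0$. Moreover, by the first part of the proof,
\[
\chi_j(h) = \sum_{i=1}^N c_{ji}(h)\lambda_i(\xi h), \qquad j = 1,\ldots,n.
\]

For $h_0$ near $h_*$, take $F$ and $X$ from Proposition \ref{prop-frob}, and split $u = (\bar u,\hat u) \in \R^q \times \R^{n-q}$. Then $\xi F(t,u)$ does not depend on $\hat u$. Integrating along the segment from $(\bar u,0)$ to $u$ gives
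\[
F(t,u) = F(t,\bar u,0) + \sum_{i=1}^N y_i(t,u)\,\lambda_i(\xi F(t,u)),
\]
where $y_i(t,u) = \sum_{j>q} u_j \int_0^1 c_{ji}(F(t,\bar u,s\hat u))\,ds$. Finally, $\bar u = \bar\xi F(t,u) - \bar\xi F(t,0)$. The assertion follows with $Y_t^i = y_i(t,X_t)$ and
\[
G(t,z) = F\big(t,\,(z_1,\ldots,z_q) - \bar\xi F(t,0),\,0\big). \qedhere
\]
\end{proof}

\begin{remark}
For $k=0$ we recover the affine term structure of Filipovi\'c and Teichmann. Only the case $q=1$ of (\ref{A3}) is needed for this. That form of the condition already appears in their preprint \cite{FT0}.
\end{remark}

\section{Nonaffine realizations for the HJMM equation}\label{sec-lower}

We now prove that the bound of Theorem \ref{thm-upper} is attained for every $\ell$. We first give a criterion which rules out all representations with fewer nonlinear factors.

\begin{lemma}\label{lem-count}
Let $g_1,\ldots,g_k$ be real analytic maps from open intervals into $H$, each with a range of infinite dimensional span. Suppose that, up to a positive stopping time, a solution $r$ satisfies
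\[
\sigma_i(r_t) = s_i(t)\,g_i(X_t^i), \qquad dX_t^i = b_i(t,X_t^i)\,dt + s_i(t)\,dW_t^i, \qquad i = 1,\ldots,k,
\]
where $X_0$ is deterministic, $b_i$ and $s_i$ are smooth, and $s_i>0$. Then $r$ cannot be represented with $d<k$ nonlinear factors.
\end{lemma}

\begin{proof}
Suppose that these equations and (\ref{rep}) hold for $t<\tau$. We may assume that $(t,X_t)$ stays in a compact subset of the domain of the coefficients for $t<\tau$. By Girsanov's theorem, the measure $\mathbb{P}(t<\tau,\,X_t \in \cdot)$ on $\R^k$ is then absolutely continuous for each $t>0$.

Let $V(t,z)$ be the span of the finitely many curves $\partial_{z_l}G$, $\lambda_j$ and $\partial_{z_l}\lambda_j$ at $(t,z)$. Taking the covariation of (\ref{rep}) with $W^i$ shows that $g_i(X_t^i) \in V(t,Z_t)$ for almost all $(t,\omega)$ with $t<\tau(\omega)$. Fix $t>0$ such that $\mathbb{P}(t<\tau)>0$ and these inclusions hold almost surely on $\{t<\tau\}$.

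We claim that the set $\{(z,y) : g_i(y) \in V(t,z)\}$ is covered by countably many graphs $y = \gamma(z)$ of smooth functions on open subsets of $\R^d$. Let $(z_0,y_0)$ belong to this set. Among the curves spanning $V(t,z)$, choose a subfamily which is a basis at $z_0$. Let $\Delta(z,y)$ be the Gram determinant of this subfamily together with $g_i(y)$. The analytic function $\Delta(z_0,\cdot)$ vanishes at $y_0$, but not identically. Hence, for some $l \geq 0$, the point $(z_0,y_0)$ lies in
\[
\{ \partial_y^l \Delta = 0,\ \partial_y^{l+1}\Delta \neq 0 \}.
\]
There are countably many such sets, and by the implicit function theorem each is a countable union of graphs. This proves the claim.

Consequently, on $\{t<\tau\}$ the vector $X_t$ lies almost surely in a fixed countable union of smooth images of open subsets of $\R^d$. For $d<k$ this is a null set in $\R^k$, a contradiction.
\end{proof}

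Our building block is the following family of curves. For $\kappa > \beta/4$ and $y>0$ put
\[
G_\kappa(y)(x) := \kappa\big( ye^{-\kappa x}\coth(ye^{-\kappa x}) - 1 \big), \qquad e_\kappa(x) := \kappa e^{-2\kappa x}.
\]
Curves of this kind come from the potential approach of Rogers \cite{Rogers}; compare the hyperbolic Gaussian model of \cite{BP}. Dots denote derivatives with respect to $y$.

\begin{lemma}\label{lem-sinh}
The map $G_\kappa$ is smooth into $E$ and analytic into $H$, and it satisfies
\begin{equation}\label{sinh}
AG_\kappa = -\kappa y\,\dot G_\kappa, \qquad \tfrac12 \ddot G_\kappa + \coth(y)\,\dot G_\kappa = Q(\dot G_\kappa) + e_\kappa .
\end{equation}
The curves $\dot G_\kappa(y)$, $y>0$, are linearly independent, and $\dot G_\kappa(y)/y \to \frac23 e_\kappa$ in $H$ as $y \to 0$.
\end{lemma}

\begin{proof}
The function $v\coth v - 1 = v^2/3 + O(v^4)$ is meromorphic, with poles at the nonzero multiples of $\pi\mathrm{i}$. Thus $G_\kappa(y)$ and each of its $x$-derivatives is $O(e^{-2\kappa x})$, locally uniformly for complex $y$ with $\operatorname{Re} y>0$ or $|y|<\pi$. This gives the regularity and the limit. The first identity in (\ref{sinh}) is clear.

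The function $f(v) = \log(\sinh(v)/v)$ satisfies $f'(v) = \coth v - 1/v$ and $f'' = 1 - (f')^2 - 2f'/v$. We have $\I G_\kappa(y)(x) = f(y) - f(ye^{-\kappa x})$. With $b = f'(y)$ and $c = e^{-\kappa x}f'(ye^{-\kappa x})$, it follows that
\[
\I\dot G_\kappa = b-c, \qquad \I\ddot G_\kappa = 1 - e^{-2\kappa x} - b^2 + c^2 - 2(b-c)/y .
\]
Since $\coth y = b + 1/y$, we get
\[
\tfrac12 \I\ddot G_\kappa + \coth(y)\,\I\dot G_\kappa = \tfrac12 (b-c)^2 + \tfrac12 (1 - e^{-2\kappa x}).
\]
Differentiating in $x$ proves the second identity.

As a function of $s = e^{-\kappa x}$, the curve $\dot G_\kappa(y)$ is meromorphic with poles exactly at the nonzero multiples of $\pi\mathrm{i}/y$. Among finitely many distinct values of $y$, the largest therefore produces a pole which none of the others has. This proves linear independence.
\end{proof}

The term $e_\kappa$ in (\ref{sinh}) does not depend on $y$. A deterministic change of the variance of the factor therefore moves the family of curves only by a translation. We use this translation as a control.

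\begin{theorem}\label{thm-lower}
Let $\ell : H \to \R^p$ be any continuous linear surjection with defect $k \geq 1$. Then there are a nonempty open set $O \subset \R^p$ and analytic, pointwise linearly independent maps $\phi_1,\ldots,\phi_k$ as in Assumption \ref{ass} with the following property. For every $h_0 \in U$, equation (\ref{HJMM}) with $m=k$ has a $k$-dimensional realization, and its solution cannot be represented with fewer than $k$ nonlinear factors.
\end{theorem}

\begin{proof}
By the uniqueness theorem for Laplace transforms, the curves $e_\kappa$, $\kappa>\beta/4$, span a dense subspace of $H$. So we can choose $\kappa_1,\ldots,\kappa_k$ such that the vectors $\xi(e_{\kappa_i})$ form a basis of $\R^k$. Define functionals $\theta_1,\ldots,\theta_k$ by
\begin{equation}\label{theta}
\xi(Ah) = \sum_{i=1}^k \theta_i(h)\,\xi(e_{\kappa_i}), \qquad h \in E.
\end{equation}
By the definition of $L_1$, they belong to $L$.

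Put $G(y) := \sum_i G_{\kappa_i}(y_i)$. By the limit in Lemma \ref{lem-sinh}, the Jacobian of $\xi \circ G$ is invertible when all $y_i$ are small. Hence $\xi \circ G$ is an analytic diffeomorphism on some open box $B \subset (0,\infty)^k$. Fix $c \in \R^k$. Whenever $\xi h - c \in \xi(G(B))$, define $y(h) \in B$ by $\xi G(y(h)) = \xi h - c$, and set
\[
\sigma_i(h) := \sqrt{\theta_i\big(h - G(y(h))\big)}\;\dot G_{\kappa_i}(y_i(h)).
\]
These are analytic functions of $\ell h$ on the open set $O$ where $y(h)$ is defined and all radicands are positive. They are linearly independent, because their images under $\xi$ are. To make $O$ nonempty, take $c = \xi\psi_*$ with $\psi_* = -\frac12\sum_i e^{-2\kappa_i\bullet}$. Indeed, $A\psi_* = \sum_i e_{\kappa_i}$ gives $\theta_i(\psi_*) = 1$, and so $\psi_* + G(B) \subset U$.

Let $h_0 \in U$. The equation
\[
\psi' = A\psi - \sum_{i=1}^k \theta_i(\psi)\,e_{\kappa_i}, \qquad \psi(0) = h_0 - G(y(h_0))
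\]
is of type (\ref{det}), with a linear map $a$ on $\R^p$. By (\ref{theta}) we have $\xi\psi(t) = c$ for all $t$. The functions $\vartheta_i(t) := \theta_i(\psi(t))$ are positive for small $t$. Let $X_0 = y(h_0)$ and
\begin{equation}\label{bessel}
dX_t^i = \big( \vartheta_i(t)\coth X_t^i - \kappa_i X_t^i \big)\,dt + \sqrt{\vartheta_i(t)}\,dW_t^i .
\end{equation}
Put $r_t := \psi(t) + G(X_t)$. As long as $X_t \in B$, we have $y(r_t) = X_t$, and hence $\sigma_i(r_t) = \sqrt{\vartheta_i(t)}\,\dot G_{\kappa_i}(X_t^i)$. It\^o's formula and (\ref{sinh}) give
\[
dG_{\kappa_i}(X_t^i) = \big( AG_{\kappa_i}(X_t^i) + Q(\sigma_i(r_t)) + \vartheta_i(t)e_{\kappa_i} \big)\,dt + \sigma_i(r_t)\,dW_t^i .
\]
Summing over $i$ and adding the equation for $\psi$, we see that $r$ solves (\ref{HJMM}). The last assertion follows from Lemmas \ref{lem-count} and \ref{lem-sinh}.
\end{proof}

\begin{corollary}
For a continuous linear surjection $\ell : H \to \R^p$, the following statements are equivalent.
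\begin{enumerate}
\item The map $(\ell,\ell \circ A) : E \to \R^{2p}$ is onto.
\item Whenever a model with benchmarks $\ell$ has a generic realization on a set $U_0$, its solution is affine for an open dense set of initial curves in $U_0$.
\item Whenever a model with benchmarks $\ell$ has a generic realization on a set $U_0$, its solution is affine for at least one initial curve in $U_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) means that $k=0$. Thus Theorem \ref{thm-upper} gives (1) $\Rightarrow$ (2), and Theorem \ref{thm-lower} gives (3) $\Rightarrow$ (1). The implication (2) $\Rightarrow$ (3) is trivial.
\end{proof}

\begin{remark}
For the benchmarks (\ref{excluded}) we have $k=1$, and we can take $c=0$, $B = (0,\infty)$ and any $\kappa>\beta/4$. If $\int_0^1 h > 0$, let $y>0$ be the unique solution of
\[
\log\frac{e^{-\kappa}\sinh y}{\sinh(e^{-\kappa}y)} = \int_0^1 h(x)\,dx .
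\]
The volatility is $\sigma(h) = \sqrt{\vartheta}\,\dot G_\kappa(y)$ on the set where
\[
\vartheta = \frac{2}{1-e^{-2\kappa}}\Big( h(1) - h(0) - G_\kappa(y)(1) + G_\kappa(y)(0) \Big)
\]
is positive. With $X$ from (\ref{bessel}), the bond prices are
\[
P(t,t+x) = \exp\big( \kappa x - \I\psi(t)(x) \big)\,\frac{\sinh(e^{-\kappa x}X_t)}{\sinh X_t}.
\]
This model has one Wiener process and one factor. Under (\ref{A3}), the only generic models of that kind are the Hull--White extensions of the Vasicek and Cox--Ingersoll--Ross models, see \cite[Sec.~6]{FT1}.
\end{remark}

\section{Realizations for the HJMM equation with a prescribed factor model}\label{sec-universal}

In this section, we let the benchmarks vary and show that the nonlinear part of a generic realization can be prescribed. A \emph{factor model} consists of an open set $B \subset \R^d$, a smooth map $G : B \to E$, and a diffusion
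\[
dZ_t = b(Z_t)\,dt + \sum_{j=1}^m s_j(Z_t)\,dW_t^j
\]
on $B$ with smooth coefficients, such that $G(Z)$ satisfies the HJM drift condition:
\begin{equation}\label{consistent}
DG\,b + \frac12 \sum_{j=1}^m D^2G(s_j,s_j) = AG + \sum_{j=1}^m Q(DG\,s_j).
\end{equation}
Following Duffie and Kan \cite{DK}, we use yields as coordinates.

\begin{assumption}\label{ass-factor}
The map $G : B \to H$ is Lipschitz, and there are maturities $x_1,\ldots,x_d$ such that $\I G(z)(x_i) = z_i$ for all $z \in B$ and all $i$.
\end{assumption}

\begin{remark}
Locally this only requires that the factors are not redundant. Indeed, the functionals $h \mapsto \I h(x)$ separate the points of $H$. So if $DG(z_0)$ is injective, then $d$ of them provide coordinates near $z_0$, and Assumption \ref{ass-factor} holds on a small ball in these coordinates.
\end{remark}

We first construct an auxiliary HJM model, driven by a further Wiener process $W^0$, in which $d$ linear combinations of yields never move. Its volatility is quasi-exponential, so it belongs to the class of affine models in \cite[Prop.~6.4]{BS} and \cite[Prop.~6.2]{Tappe}. Put $\xi^0(h) := (\I h(x_1),\ldots,\I h(x_d))$. If $\xi$ consists of linear combinations of yields, then $\xi \circ A$ consists of linear combinations of forward rates. We write $\xi A$ for its continuous extension to $H$.

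\begin{lemma}\label{lem-peg}
Let $\delta>0$. There are $\kappa>\beta/2$ and a map $\xi : H \to \R^d$ consisting of linear combinations of yields such that $\|\xi - \xi^0\| \leq \delta$ and $(\xi,\xi A)$ is onto $\R^{2d}$. They can be chosen so that for every $\varepsilon>0$ there is an analytic map
\[
\Sigma : \R^d \to V := \langle e^{-n\kappa\bullet} : n = 1,\ldots,6d \rangle
\]
with the following properties.
\begin{enumerate}
\item We have $Q(\Sigma(u)) \in V$, $\xi(\Sigma(u)) = 0$ and $\xi(Q(\Sigma(u))) = -u$ for all $u$.
\item $\Sigma$ and $Q \circ \Sigma$ are Lipschitz, and $\|\Sigma(u)\|^2 \leq C(1+|u|)$.
\item $\Sigma(0) = \varepsilon\kappa e^{-\kappa\bullet}$, and $\xi$ vanishes on $\langle e^{-\kappa\bullet},e^{-2\kappa\bullet} \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w(x) = 1 - e^{-\kappa x}$ and $v_n = \frac{d}{dx}w^n$. Then $\I v_n = w^n$, and $v_1,\ldots,v_n$ span the same space as $e^{-\kappa\bullet},\ldots,e^{-n\kappa\bullet}$. We look for functionals
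\[
\xi_i(h) = \I h(x_i) + \sum_{j=1}^{6d} c_{ij}\,\I h(j/\kappa)
\]
with $\xi_i(v_n) = \delta_{n,3i+1}$ for $n = 1,\ldots,6d$. This is the linear system
\[
\sum_{j=1}^{6d} c_{ij}(1-e^{-j})^n = \delta_{n,3i+1} - w(x_i)^n .
\]
Its matrix is of Vandermonde type, invertible and independent of $\kappa$. Its right-hand side is bounded by one. So the $c_{ij}$ are bounded uniformly in $\kappa$. Since $|\I h(j/\kappa)| \leq j\kappa^{-1}\beta^{-1/2}\|h\|$, we get $\|\xi-\xi^0\| \leq \delta$ for large $\kappa$.

Both $\xi$ and $\xi A$ map $V = AV$ onto $\R^d$. The first is given by absolutely continuous measures and the second by atomic measures. Hence their $2d$ components are linearly independent.

With $\rho = \rho(u) := \varepsilon(1+|u|^2)^{1/4}$, define
\[
\Sigma(u) := \rho\,v_1 - \frac1\rho \sum_{i=1}^d u_i v_{3i}.
\]
Then
\[
Q(\Sigma(u)) = \frac{\rho^2}{2}\,v_2 - \sum_{i=1}^d u_i v_{3i+1} + \frac{1}{2\rho^2}\sum_{i,j=1}^d u_iu_j\,v_{3i+3j}.
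\]
Properties (1) and (3) follow from $\xi_i(v_n) = \delta_{n,3i+1}$. The functions $\rho$, $u_i/\rho$, $\rho^2$ and $u_iu_j/\rho^2$ have bounded gradients, and the first two are $O(|u|^{1/2})$ at infinity. This gives (2).
\end{proof}

\begin{theorem}\label{thm-universal}
Let a factor model satisfy Assumption \ref{ass-factor}. Then there are $\kappa>\beta/2$ and linear combinations of yields $\xi : H \to \R^d$ such that $\xi \circ G$ is a diffeomorphism onto an open set, and such that the following holds. For every $\varepsilon>0$ there are volatilities $\sigma_0,\ldots,\sigma_m$ satisfying Assumption \ref{ass}, with $\ell = (\xi,\xi A)$ and $O = \xi(G(B)) \times \R^d$, whose HJMM equation has these properties.
\begin{enumerate}
\item Let $h_0 \in H$ be any curve with $\ell h_0 \in O$, and let $Z$ start at the point $z$ with $\xi G(z) = \xi h_0$. During the lifetime of $Z$, the solution is
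\[
r_t = S_t(h_0 - G(z)) + G(Z_t) + \sum_{n=1}^{6d} Y_t^n e^{-n\kappa\bullet},
\]
where $Y$ is a diffusion driven by $W^0$ alone. In particular, there is a generic realization on all of $U$.
\item If $h_0 = G(z)$, then $r - G(Z)$ is the Vasicek forward curve process with volatility $\varepsilon\kappa e^{-\kappa\bullet}$, driven by $W^0$ and started at zero.
\item If $B = \R^d$ and the maps $DG\,s_j : \R^d \to H$ are bounded and Lipschitz, then $O = \R^{2d}$, the coefficients $\alpha,\sigma_0,\ldots,\sigma_m$ are Lipschitz on $H$, and $\|\sigma_j(h)\|^2 \leq C(1+|\ell h|)$. In this case (1) holds for all $h_0 \in H$ and all $t \geq 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem-peg} with $\delta$ so small that $(\xi-\xi^0) \circ G$ has Lipschitz constant at most $\frac12$. As $\xi^0 \circ G$ is the identity, $\xi \circ G$ is a diffeomorphism onto an open set, with Lipschitz inverse. If $B = \R^d$, it is onto $\R^d$ by the contraction principle. Put $\zeta(h) := (\xi \circ G)^{-1}(\xi h)$ and
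\begin{equation}\label{universal-vol}
\sigma_0(h) := \Sigma\big( \xi A\,(h - G(\zeta(h))) \big), \qquad \sigma_j(h) := (DG\,s_j)(\zeta(h)), \quad j \geq 1.
\end{equation}
These are smooth functions of $\ell h \in O$.

Let $\varphi_0 := h_0 - G(z)$, so that $\xi\varphi_0 = 0$. In the finite dimensional, $A$-invariant space $V$ consider the equation
\[
dy_t = \big( Ay_t + Q(\Sigma(u_t)) \big)\,dt + \Sigma(u_t)\,dW_t^0, \qquad u_t := \xi A\,(S_t\varphi_0 + y_t),
\]
with $y_0 = 0$. Its coefficients are Lipschitz, so it has a unique global solution. Let $Y$ be its coordinate process, and put $\varphi_t := S_t\varphi_0 + y_t$. We have $\frac{d}{dt}\xi S_t\varphi_0 = \xi A\,S_t\varphi_0$, first for $\varphi_0 \in E$ and then by density for all $\varphi_0 \in H$. Lemma \ref{lem-peg}(1) therefore gives
\[
d(\xi\varphi_t) = \big( u_t + \xi Q(\Sigma(u_t)) \big)\,dt + \xi\Sigma(u_t)\,dW_t^0 = 0 .
\]
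Hence $\xi\varphi_t = 0$ for all $t$. For $r_t := G(Z_t) + \varphi_t$ this means that $\zeta(r_t) = Z_t$, and so
\[
\sigma_0(r_t) = \Sigma(u_t), \qquad \sigma_j(r_t) = (DG\,s_j)(Z_t), \quad j \geq 1.
\]
By (\ref{consistent}) and It\^o's formula,
\[
dG(Z_t) = \bigg( AG(Z_t) + \sum_{j=1}^m Q(\sigma_j(r_t)) \bigg)\,dt + \sum_{j=1}^m \sigma_j(r_t)\,dW_t^j .
\]
Adding the equation for $y$ and the term $S_t\varphi_0$, we see that $r$ is the mild solution of the HJMM equation. If $h_0 \in E$, then $t \mapsto S_t\varphi_0$ is smooth into $E$, and $(Z,Y)$ is the state process of a realization. This proves (1).

Let $\varphi_0 = 0$. The Vasicek process
\[
\int_0^t S_{t-s}Q(\Sigma(0))\,ds + \int_0^t S_{t-s}\Sigma(0)\,dW_s^0
\]
takes values in $\langle e^{-\kappa\bullet},e^{-2\kappa\bullet} \rangle$, on which $\xi A$ vanishes by Lemma \ref{lem-peg}(3). So it solves the equation for $y$ with $u_t = 0$, and (2) follows from uniqueness.

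The bounds in (3) follow from (\ref{universal-vol}) and Lemma \ref{lem-peg}(2), because $Q$ is Lipschitz on bounded sets. Moreover, $s_j = \xi^0(DG\,s_j)$, and applying $\xi^0$ to (\ref{consistent}) gives $b = \xi^0A\,G + \sum_j \xi^0Q(DG\,s_j)$. Thus $b$ and the $s_j$ are Lipschitz, and $Z$ has infinite lifetime.
\end{proof}

\begin{remark}
The constant $\kappa$ does not depend on $\varepsilon$. The Vasicek process in (2) therefore has second moment $O(\varepsilon^2)$ in $H$ as $\varepsilon \to 0$, uniformly in time. The dynamics of $Z$ are not changed at all.
\end{remark}

\section{Affine realizations for the HJMM equation with analytic volatility}\label{sec-growth}

The control in Section \ref{sec-universal} has to cancel a drift which is linear in the curve. Since the HJM drift is quadratic in the volatility, this takes square root growth. We now show that, for analytic volatilities, no other construction can do with less.

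Following \cite[Def.~3.1]{Tappe}, we say that (\ref{HJMM}) has an \emph{affine realization} generated by a finite dimensional space $V$ if for each $h_0 \in \operatorname{dom}(A)$ there is $\psi \in C^1(\R_+;H)$ with $\psi(0) = h_0$ and the following property: for all $t_0,t \geq 0$, every solution started in $\psi(t_0) + V$ lies almost surely in $\psi(t_0+t) + V$ at time $t$.

\begin{theorem}\label{thm-growth}
Let $\ell$ be arbitrary and $O = \R^p$. Suppose that the maps $\phi_j$ are real analytic into $H$ and that
\[
\|\phi_j(y)\| = o(|y|^{1/2}) \qquad \text{as } |y| \to \infty .
\]
If (\ref{HJMM}) has a generic realization on some nonempty open set, then it has an affine realization.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-regular} there is a regular point. Let $\chi_1,\ldots,\chi_n$ be a frame on a convex neighbourhood $U_1$ of it, associated with a map $\eta$ which consists of point evaluations. Put
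\[
K := \{ g \in E : D\chi_i(h)g = 0 \text{ for all } i \text{ and all } h \in U_1 \}.
\]
As the frame is cylindrical, $K$ is closed and has finite codimension. We first show that $AK \subset K$.

On $U_1$ we have $\sigma_j = \sum_l \eta_l(\sigma_j)\chi_l$. Since $\Pi(h)$ annihilates $\cD(h)$, this gives
\[
\bar\mu(h) = \Pi(h)Ah + \sum_{l,l'=1}^n C_{ll'}(\ell h)\,M_{ll'}(h),
\]
where
\[
C_{ll'} := \sum_{j=1}^m \eta_l(\phi_j)\,\eta_{l'}(\phi_j), \qquad M_{ll'} := \Pi\Big( \chi_l\,\I\chi_{l'} - \frac12 D\chi_l\,\chi_{l'} \Big).
\]
The real-valued functions $C_{ll'}$ are analytic on $\R^p$ and satisfy $C_{ll'}(y) = o(|y|)$.

Let $g \in K$ and $h \in U_1$, and let $c : [0,t_1] \to U_1$ be an integral curve of $\chi_i$ with $c(0) = h$. For small $R$, translation by $Rg$ does not change the frame or its derivatives near $c$. In particular, $c + Rg$ is also an integral curve of $\chi_i$. For all $R \in \R$ define
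\[
w_R(t) := \Pi(c(t))\big( Ac(t) + RAg \big) + \sum_{l,l'=1}^n C_{ll'}\big( \ell c(t) + R\,\ell g \big)\,M_{ll'}(c(t)).
\]
For small $R$ we have $w_R(t) = \bar\mu(c(t)+Rg)$, so (\ref{commute}) yields
\begin{equation}\label{variational}
w_R'(t) = D\chi_i(c(t))\,w_R(t).
\end{equation}
For fixed $t$, both sides are finite linear combinations of fixed curves, with coefficients analytic in $R$. Hence (\ref{variational}) holds for all $R \in \R$.

By the growth condition, $w_R(t)/R \to \Pi(c(t))Ag$ in $E$ as $R \to \infty$, uniformly in $t$. Passing to the limit in the integrated form of (\ref{variational}), we see that $\Pi(c(t))Ag$ solves the same equation. On the other hand, the definition of $\Pi$ and (\ref{commute}) give
\[
\frac{d}{dt}\,\Pi(c)Ag = -\sum_{l=1}^n \eta_l(Ag)\,D\chi_l(c)\chi_i(c) = D\chi_i(c)\big( \Pi(c)Ag - Ag \big).
\]
Therefore $D\chi_i(h)Ag = 0$, which proves $AK \subset K$.

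Let $\omega : E \to E/K$ be the quotient map. Then $\omega \circ A = T \circ \omega$ for a linear map $T$ of the finite dimensional space $E/K$, and hence $\omega \circ S_t = e^{tT} \circ \omega$. If $g$ has bounded support, then $S_tg = 0$ for large $t$, so $\omega g = 0$. By density, $K = E$. Thus the $\chi_i$ are constant on $U_1$. Let $V$ be their span.

For $h \in U_1$ and $v \in V$ we have $\sigma_j(h) \in V$ and $[\mu,v](h) \in V$. The Stratonovich correction also takes values in $V$, and so
\[
\sigma_j(h) \in V, \qquad Av + D\alpha(h)v \in V .
\]
These expressions are analytic functions of $\ell h$, and $\ell(U_1)$ is open. So the inclusions hold for all $h \in H$. Integrating the second one gives
\[
Av + \alpha(h+v) - \alpha(h) \in V, \qquad h \in H,\ v \in V .
\]

For $h_0 \in \operatorname{dom}(A)$, let $\psi$ be the mild solution of $\psi' = A\psi + \alpha(\psi)$ with $\psi(0) = h_0$. It exists globally because $\alpha$ has linear growth. It is a classical solution because $\alpha(\psi)$ is continuous in $\operatorname{dom}(A)$. With $\psi_t = \psi(t_0+t)$, the equation
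\[
dv_t = \big( Av_t + \alpha(\psi_t+v_t) - \alpha(\psi_t) \big)\,dt + \sum_{j=1}^m \sigma_j(\psi_t+v_t)\,dW_t^j
\]
is an equation in $V$ with locally Lipschitz coefficients of linear growth. For each $v_0 \in V$, the process $\psi_t + v_t$ is the solution of (\ref{HJMM}) started at $\psi(t_0) + v_0$.
\end{proof}

\begin{remark}
The volatility in \cite{Tappe} is bounded. For analytic functions of finitely many benchmarks, Theorem \ref{thm-growth} therefore justifies the restriction to affine realizations made there, even when (\ref{A3}) fails.
\end{remark}

\begin{proposition}\label{prop-critical}
There is a model with two Wiener processes, two benchmarks and $O = \R^2$ with the following properties. The maps $\phi_j$ are analytic and satisfy $\|\phi_j(y)\| \leq C(1+|y|)^{1/2}$. The coefficients of (\ref{HJMM}) are Lipschitz on $H$. There is a generic realization on $E$, valid for all times. No solution is affine, and there is no affine realization.
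\end{proposition}

\begin{proof}
We apply Theorem \ref{thm-universal} to a one factor model, again built by the potential approach \cite{Rogers}. With $u = ze^{-\beta x}$ and $v = (1-e^{-2\beta x})/(2\beta)$, put
\[
\Phi(x,z) := \log\big( e^{u+v/2} + e^{2u+2v} \big), \qquad G(z) := -\Phi_x(\cdot,z), \qquad z \in \R.
\]
Both exponentials solve $f_x = -\beta z f_z + \frac12 f_{zz}$. Hence
\[
\Phi_x = -\beta z\,\Phi_z + \tfrac12\Phi_{zz} + \tfrac12\Phi_z^2 .
\]
Differentiate this in $x$ and use $\I G'(z)(x) = \Phi_z(0,z) - \Phi_z(x,z)$. This gives (\ref{consistent}) with $s_1 = 1$ and $b(z) = \Phi_z(0,z) - \beta z$.

With $\Lambda(s) = 1/(1+e^{-s})$ we have
\[
\Phi_z(x,z) = e^{-\beta x}\big( 1 + \Lambda(u + \tfrac32 v) \big).
\]
The derivatives of $\Lambda$ decay exponentially, $\partial_x u = -\beta u$, and $v$ is bounded together with its derivatives. So each partial derivative of $\Phi_z$ is $O(e^{-\beta x})$, uniformly on the strip $|\operatorname{Im} z| \leq 1$. Also $G(0) \in E$. It follows that $G$ is smooth into $E$ and analytic into $H$, and that $G'$ and $G''$ are bounded in $H$.

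Choose $x_1$ with $e^{-\beta x_1} = \frac14$. Then $\I G'(z)(x_1) \in [\frac12,2]$, so $z \mapsto \I G(z)(x_1)$ is an analytic bi-Lipschitz change of coordinate on $\R$. In this coordinate, Assumption \ref{ass-factor} and the hypotheses of Theorem \ref{thm-universal}(3) hold. The volatilities (\ref{universal-vol}) are analytic.

The function $\Phi_z(x,\cdot)$ is meromorphic. It has poles, and all of them lie on the line $\operatorname{Re} z = -\frac32 v e^{\beta x}$. These lines are distinct for distinct $x$, so the functions $\Phi_z(x,\cdot)$, $x \geq 0$, are linearly independent. By the formula for $\I G'$, the span of $G'(\R)$ is therefore infinite dimensional. Since $\sigma_1(r_t) = G'(Z_t)$, Lemma \ref{lem-count} shows that no solution is affine. An affine realization generated by $V$ would force $\sigma_1(H) \subset V$, as in \cite[Lemma 3.2]{Tappe}, so none exists.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

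For volatilities depending on finitely many benchmarks, a generic realization does not by itself force an affine term structure. The largest possible number of nonlinear factors is the defect of the benchmarks, which for yields and forward rates is the simple count in Remark \ref{rem-defect}. When the benchmarks may be chosen, the nonlinear part can locally be any smooth factor model. For globally defined analytic volatilities, affine realizations are forced below square root growth, and no longer at that rate.

Like the results of \cite{BS,FT2}, Theorem \ref{thm-upper} is local and makes no assertion at singular initial curves. Volatilities which do not factor through finitely many linear functionals lie outside the scope of Theorems \ref{thm-upper} and \ref{thm-growth}.

\end{document}
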